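\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The critical width for striped minimizers of a\\ nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification:} 49Q20, 49Q10\\
\noindent{\bf Keywords:} nonlocal isoperimetric problem, thin domains, calibrations

\begin{abstract}
We study the sharp interface Ohta--Kawasaki energy, with equal volume fractions and nonlocal coefficient $\gamma$, in the rectangle $(0,\e)\times(0,1)$. Morini and Sternberg showed that horizontal stripes are the only minimizers along certain sequences $\e\to0$. For every $\gamma>0$ we find the exact width $\e_c(\gamma)$ at which this conclusion first fails. In fact we identify all minimizers for all $\e\le(6/\gamma)^{1/3}$: they are horizontal stripes below $\e_c$, and they have one vertical interface above $\e_c$. The optimal stripe width is not assumed to fit the rectangle. For large $\gamma$ we extend the classification to every dimension and to all widths $\e=O(\gamma^{-1/3})$.
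\end{abstract}

\section{Introduction}

When surface tension competes with Coulomb repulsion, the energy selects a length, and one expects layers of that thickness to form. A container will usually not hold a whole number of such layers. The pattern must then stretch, bend, break or change direction. In this article we determine what it does in a narrow container.

For a box $\Omega$ and $\gamma>0$ we minimize
\begin{equation}\label{E}
E^\gamma_\Omega(u):=P(u)+\gamma\,\N(u),\qquad \N(u):=\int_\Omega|\nabla v|^2,
\end{equation}
among $u\in BV(\Omega;\{\pm1\})$ with $\int_\Omega u=0$. Here $P(u)$ is the perimeter of $\{u=1\}$ in $\Omega$, and $v$ is the solution of $-\Delta v=u$ with zero Neumann data and zero mean. This is the sharp interface form of the Ohta--Kawasaki model for diblock copolymers \cite{OK}. On the unit interval the minimizers have equally spaced jumps, whose number $k$ grows like $\gamma^{1/3}$, see \cite{RW}. The preferred distance between jumps is
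\[
h:=(6/\gamma)^{1/3}.
\]

In higher dimensions it is known that minimizers distribute their energy uniformly \cite{ACO}, that strictly stable critical points are local minimizers \cite{AFM}, and that a single lamella is optimal on the two-dimensional torus for small $\gamma$ \cite{ST}. Our starting point is the theorem of Morini and Sternberg \cite{MS} on $\Omega_\e=(0,\e)\times(0,1)$. If the optimal number $k$ is unique and $a<\pi\sqrt{k/(2\gamma)}$, they prove that the one-dimensional minimizers $\pm u_k$ are the only minimizers in $\Omega_{a/j}$ for all large integers $j$. The proof is by compactness and gives no bound on $j$.

Recently Reggiani proved that the energy density of lamellae of width $h$ is a lower bound for all configurations, first in dimensions up to seven \cite{R1} and then, by a calibration, in every dimension \cite{R2}. This identifies the minimizers when such lamellae fit the domain exactly. For horizontal stripes in $\Omega_\e$ that happens only at the values $\gamma=6k^3$. For any other $\gamma$ the energy of $u_k$ lies strictly above this bound.

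Our main result, Theorem \ref{main}, lists all minimizers in $\Omega_\e$ for every $\gamma>0$ and every $\e\le h$. It shows (Corollary \ref{sharp}) that the conclusion of \cite{MS} holds for every width smaller than
\begin{equation}\label{ec}
\e_c(\gamma):=\frac1k\,\min\Big\{1,\ \frac12\Big(\sqrt{1+48k^3/\gamma}-1\Big)\Big\}\in\Big[\frac1{k+1},\frac1k\Big],
\end{equation}
and fails at $\e=\e_c$. There the horizontal stripes tie with a single vertical interface, which is the only minimizer, up to sign, for $\e_c<\e\le h$. For large $\gamma$, Theorem \ref{main2} gives the same threshold in every dimension and classifies the minimizers up to any fixed multiple of the width $h$.

The proof must detect that the number of stripes is an integer. In Section 2 we bound the nonlocal term from below by means of an obstacle problem. The bound splits over the connected components of the interface, and the calibration of \cite{R2} applies to each of them separately. In Section 3 we compare the lamellar patterns and reduce the problem to an estimate for one component. Section 4 proves this estimate for an arbitrary curve, by combining an anisotropically rescaled form of the calibration bound with explicit test functions of the vertical variable. The main theorem follows in Section 5, and Section 6 treats higher dimensions.

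\section{A lower bound that splits over the interfaces}

In this section $R$ is a box in $\R^{\ell+1}$. For $w\in BV(R;\{\pm1\})$ we write $\Gamma$ for the reduced boundary of $\{w=1\}$ in $R$ and $\nu$ for its outer normal. A function on $\prod_i(0,L_i)$ is called \emph{lamellar} if it equals $\pm\sgn\cos(\pi jx_i/L_i)$ for some $i$ and some integer $j\ge1$. Set
\[
\hat p=\frac p{|p|},\qquad Z(p)=f(|p|)\,\hat p,\qquad
f(r)=\begin{cases}\frac32r-\frac12r^3,&r\le1,\\ 1,&r\ge1.\end{cases}
\]

Lemma \ref{calib} with $A=R$, Lemma \ref{rigid} and Proposition \ref{reg} are, up to normalization and the shape of the box, due to Reggiani \cite{R2}. We include the proofs because we need to allow $A\ne R$.

\begin{lemma}\label{calib}
Let $-\Delta\psi=w1_A$ in $R$ with zero Neumann data, and suppose that $p:=-\nabla\psi$ vanishes a.e.\ outside $A$. Then
\begin{multline}\label{cal}
P(w)-\frac34\int_A(1-|p|^2)\ \ge\ \int_\Gamma\big(1-Z(p)\cdot\nu\big)+\frac34\int_A(|p|^2-1)_+\\
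+\frac18\int_A\min\{|p|^2,|p|^{-2}\}\,|Dp-w\,\hat p\otimes\hat p|^2 .
\end{multline}
\end{lemma}

\begin{proof}
By even reflection we may work on a torus, where $p\in H^1\cap C^0$. The divergence theorem gives $\int_\Gamma Z(p)\cdot\nu=\frac12\int_A w\dv Z(p)$. On $A$ the matrix $J=w\,Dp$ is symmetric with trace one. Let $J_{11},J_{12},J_{22}$ be its blocks with respect to $\R\hat p\oplus\hat p^\perp$. With $r=|p|$ and $g=f/r-f'$,
\[
w\dv Z(p)=\tfrac32(1-r^2)_++g\,(1-J_{11}).
\]
Let $G=r^2/4$ for $r\le1$ and $G=1/r-3/(4r^2)$ for $r\ge1$, so that $rG'=g-2G$. Integrating the divergence of $G(|p|)(p\dv p-Dp\,p)$, first for mollifications of $p$, we get
\[
\int_A G\,(1-|J|^2)+(g-2G)\big(J_{11}-J_{11}^2-|J_{12}|^2\big)=0 .
\]
Subtracting this identity gives
\[
\int_A g\,(1-J_{11})=\int_A(g-G)(1-J_{11})^2+g|J_{12}|^2+G|J_{22}|^2 .
\]
Each of $g-G$, $g/2$ and $G$ is at least $\frac14\min\{r^2,r^{-2}\}$.
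\end{proof}

\begin{lemma}\label{rigid}
Let $w\in BV_{loc}(\R^{\ell+1};\{\pm1\})$ and $p\in H^1_{loc}\cap C^0$ satisfy $\dv p=w$. If the three integrands on the right of \eqref{cal} vanish, then $p=\phi(x\cdot e)\,e$, where $e$ is a unit vector and $\phi$ is a sawtooth with slopes $\pm1$ turning exactly at the values $\pm1$.
\end{lemma}

\begin{proof}
The set $\{p=0\}$ is null. On its complement $Dp=w\,\hat p\otimes\hat p$, so $\hat p$ is locally constant and $p$ is locally constant in directions orthogonal to $\hat p$. By connectedness, if $p(x)\neq0$ then $p$ is constant on the hyperplane $x+p(x)^\perp$. Two such hyperplanes cannot cross, so $p=\phi(x\cdot e)e$ with $\phi'=w$. Finally $|\phi|\le1$ everywhere, and $|\phi|=1$ where $w$ jumps.
\end{proof}

\begin{prop}\label{reg}
If $u\in BV(R;\{\pm1\})$ has zero mean, then $\N(u)\ge|R|^3/(12P(u)^2)$, with equality exactly when $u$ is lamellar.
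\end{prop}

\begin{proof}
Dilate so that $|R|=2P(u)$ and apply \eqref{cal} with $\psi=v$. In case of equality, apply Lemma \ref{rigid} to the even extension of $u$. Since $p$ is tangent to the faces of $R$, the vector $e$ is a coordinate direction and $\phi$ vanishes on the two faces orthogonal to it. Hence $u$ is lamellar. The converse is a direct computation.
\end{proof}

The term $\N$ cannot be assigned to one component of the interface, since that component need not bisect the volume. We replace it by the following quantity, defined for all $a>0$ and all $w\in BV(R;\{\pm1\})$:
\[
M_a(w):=\frac34\min_{\psi\in H^1(R)}\int_R|\nabla\psi|^2+|a^2-2w\psi| .
\]
Note that $M_a(-w)=M_a(w)$ and that, by truncation, minimizers satisfy $|\psi|\le a^2/2$.

\begin{prop}\label{M}
\begin{itemize}
\item[(i)] If $u$ has zero mean and $\psi$ is optimal for $M_a(u)$, then
\[
\tfrac34\N(u)=\tfrac34a^2|R|-M_a(u)+\tfrac34\textstyle\int_R|\nabla(v-\psi)|^2 .
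\]
\item[(ii)] $M_a(w_1w_2)\le M_a(w_1)+M_a(w_2)$.
\item[(iii)] $M_a(w)\le a^3P(w)$.
\item[(iv)] $M_a(w)\le b^3P(w)+\frac32(a^2-b^2)\,|\{w=-1\}|$ for $0<b\le a$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), expand the square and use $\int\nabla v\cdot\nabla\psi=\int u\psi$.

For (ii), let $\psi_i$ be optimal for $w_i$ and put $\psi=\sgn(\psi_1\psi_2)\min\{|\psi_1|,|\psi_2|\}$. This is a Lipschitz function of $(\psi_1,\psi_2)$. It satisfies $|\nabla\psi|\le\max_i|\nabla\psi_i|$ and $0\le a^2-2w_1w_2\psi\le\max_i(a^2-2w_i\psi_i)$.

For (iii) we may take $a=1$ by scaling. Let $\psi$ be optimal and $A=\{2w\psi<1\}$. The first variation gives $|\int\nabla\psi\cdot\nabla\phi-\int_Aw\phi|\le\int_{R\setminus A}|\phi|$ for all $\phi\in H^1(R)$. Thus $\psi$ has zero Neumann data and bounded Laplacian, so $\psi\in H^2$, and $-\Delta\psi=w$ on $A$. Outside $A$ we have $\psi=\pm\frac12$, so $\nabla\psi$ and $D^2\psi$ vanish a.e.\ there. It follows that $\int_Aw\psi=\int|\nabla\psi|^2$ and $M_1(w)=\frac34\int_A(1-|\nabla\psi|^2)$. Now apply Lemma \ref{calib}.

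For (iv), add $(a^2-b^2)/2$ to a minimizer for $M_b(w)$ and use (iii).
\end{proof}

\section{The competing lamellar patterns}

Let $\Omega=(0,\e)^\ell\times(0,1)$, with coordinates $(x,y)$, and let $s(u):=P(u)/|\Omega|$. Proposition \ref{reg} says that
\begin{equation}\label{low}
E^\gamma_\Omega(u)\ge|\Omega|\,e_\gamma(s(u)),\qquad e_\gamma(s):=s+\frac\gamma{12s^2},
\end{equation}
with equality exactly for lamellar $u$. The function $e_\gamma$ is strictly convex and has its minimum at $1/h$. The horizontal pattern $u_k:=\sgn\cos(\pi ky)$ has $s=k$. As computed in \cite{MS}, $k$ is the unique best integer precisely when
\begin{equation}\label{kwins}
\frac{12k^2(k-1)^2}{2k-1}<\gamma<\frac{12k^2(k+1)^2}{2k+1}.
\end{equation}
The pattern with $j$ vertical interfaces has $s=j/\e$. The equation $e_\gamma(s)=e_\gamma(k)$ holds when $s=k$ or $12k^2s^2=\gamma(k+s)$. Its largest solution is $1/\e_c$, with $\e_c$ as in \eqref{ec}. In particular $\e_c\le h$, with equality only if $\gamma=6k^3$.

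Inequality \eqref{low} leaves open the competitors whose perimeter lies between those of two lamellar patterns. To treat them, fix an integer $n\ge1$ and a number $q\in(n,n+1]$, and put
\[
\alpha=\frac qn=1+d,\qquad \sigma=\frac{\alpha(1+\alpha)}2=1+\frac32d+\frac12d^2,\qquad 0<d\le\frac1n .
\]
We dilate $\Omega$ by the factor $2q$ and obtain
\[
R=(0,2\omega)^\ell\times(0,2q),\qquad\omega=q\e,\qquad\Sigma:=(2\omega)^\ell .
\]
We keep the names of the dilated functions, and $s(u)$ keeps its original value, so that $P(u)=\Sigma\,s(u)$ in $R$. On $R$ we consider $F:=\sigma P+\frac34\N$. One computes $F(u_n)=\Sigma n(\sigma+\alpha^3/2)$.

\begin{lemma}\label{chord}
If $n\le s(u)\le q$ and $E^\gamma_\Omega(u)\le|\Omega|\min\{e_\gamma(n),e_\gamma(q)\}$ for some $\gamma>0$, then $F(u)\le F(u_n)$.
\end{lemma}

\begin{proof}
Write $s(u)=(1-t)n+tq$. In $\Omega$ the hypothesis gives $12\N(u)/|\Omega|\le(1-t)n^{-2}+tq^{-2}$. Hence $E^{\gamma'}_\Omega(u)/|\Omega|\le(1-t)e_{\gamma'}(n)+te_{\gamma'}(q)$ for every $\gamma'>0$. For $\gamma'=12n^2q^2/(n+q)=6q^3/\sigma$ we have $e_{\gamma'}(n)=e_{\gamma'}(q)$ and $F=\sigma\Sigma\,E^{\gamma'}_\Omega/|\Omega|$.
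\end{proof}

Suppose that the interface of $u$ consists of finitely many disjoint hypersurfaces $C$, each dividing $R$ in two. Let $|C|$ be the measure of $C$, and let $w_C=\pm1$ on its two sides. Then $u=\pm\prod_Cw_C$. Given integers $0\le i_C\le|C|/\Sigma$, define the \emph{surplus}
\[
S_a(C):=\frac2\Sigma\big(\sigma|C|-M_a(w_C)\big)+2i_C(a^3-\sigma).
\]
If $s(u)<q$, then $\sum_Ci_C\le n$. This is where integrality enters. When $a^3\ge\sigma$, parts (i) and (ii) of Proposition \ref{M} now give
\begin{align}
\frac2\Sigma\big(F(u)-F(u_n)\big)&\ge3n\alpha a^2+\sum_CS_a(C)-2n(a^3-\sigma)-n(2\sigma+\alpha^3)\notag\\
&=\sum_CS_a(C)-n(\alpha-a)^2(\alpha+2a).\label{sum}
\end{align}
We shall use three values $a_j$. They all satisfy $a_j^3\ge\sigma$, and since $nd\le1$ we have $n(\alpha-a_j)^2(\alpha+2a_j)\le K_j$, where
\begin{equation}\label{scales}
\begin{aligned}
a_1&=1+d,& a_2&=1+\tfrac23d,& a_3&=1+\tfrac12d,\\
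K_1&=0,& K_2&=\tfrac1{27}d(9+7d),& K_3&=\tfrac14d(3+2d).
\end{aligned}
\end{equation}

\section{The surplus of a single curve}

In this section $\ell=1$, $0<\omega\le1$ and $0<d\le1$. By a \emph{curve} we mean a simple $C^1$ curve $C$ which is either closed and contained in $R$, or meets $\partial R$ exactly at its two endpoints, away from the corners. We exclude curves joining the top of $R$ to the bottom.

Let $\iota=1$ if $C$ touches the top or the bottom, and $\iota=2$ otherwise. Define $Y$ by requiring that the projection of $C$ on the $y$-axis have length $\iota Y$. We call $C$ \emph{crossing} if it joins the two vertical sides. Otherwise $C$ bounds a region $H$, alone or together with parts of one side or of two adjacent sides, and we set $r=|H|/|C|$. Then
\begin{equation}\label{iso}
|C|\ge\pi r\qquad\text{and}\qquad Y\ge r .
\end{equation}
The first bound is the isoperimetric inequality in a quadrant. For the second, $H$ lies in the smallest coordinate rectangle containing $C$, which has height $\iota Y$ and width at most $|C|/\iota$.

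We take $i_C=1$ if $C$ is crossing or $r>4/5$, and $i_C=0$ otherwise. By \eqref{iso}, $i_C\le|C|/(2\omega)$ as required.

\begin{prop}\label{key}
Each curve $C$ can be given a type $j\in\{1,2,3\}$ such that
\[
S_{a_j}(C)\ge K_j,\qquad S_{a_i}(C)\ge0\quad\text{for }i>j .
\]
Horizontal segments have type $1$. For all other curves the first inequality is strict.
\end{prop}

The main tool is the following reduction to one dimension.

\begin{lemma}\label{oned}
Let $Y>0$, $0<b<a$, $0<\theta<1$, $T=a^2-b^2$ and $\kappa=\sqrt{T/(1-\theta)}$. Suppose that $B,z_0>0$ satisfy
\begin{equation}\label{ell}
\sigma-b^3\sqrt{\nu_x^2+\nu_y^2/\theta}\ \ge\ T\sqrt{B^2\nu_x^2+z_0^2\nu_y^2}\qquad\text{for all unit vectors }\nu .
\end{equation}
Let $z\in C^{1,1}([0,Y])$ satisfy $|z|\le z_0$ and $|z'|\le\frac32$, with $z'(0)=0$ if $C$ is crossing and $z(0)=0$ otherwise. Put $m=\frac23z'(Y)$ and
\[
\G:=z(Y)-\kappa(1-m)^{3/2}+\int_0^Y\Big(B\sqrt{1-z^2/z_0^2}-\frac32-\frac{\kappa^2}6(z'')^2\Big)\,dy .
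\]
Then $S_a(C)\ge\iota T\G+2i_C(a^3-\sigma)$.
\end{lemma}

\begin{proof}
Write $w=w_C$. We test $M_a(w)$ with $\psi=\psi_0+\frac T2\chi(y)$, where $|\chi|\le1$. Then
\begin{align*}
|\nabla\psi|^2&\le(\partial_x\psi_0)^2+\theta^{-1}(\partial_y\psi_0)^2+\tfrac14T\kappa^2(\chi')^2,\\
|a^2-2w\psi|&\le|b^2-2w\psi_0|+T(1-w\chi).
\end{align*}
We choose $\psi_0$ by applying Proposition \ref{M}(iii), with parameter $b$, in the variables $(x,\sqrt\theta\,y)$. This gives
\begin{equation}\label{split}
M_a(w)\le b^3\int_C\sqrt{\nu_x^2+\nu_y^2/\theta}+T\cdot\frac34\int_R\Big(\frac{\kappa^2}4(\chi')^2+1-w\chi\Big).
\end{equation}

After a translation and possibly a reflection, the projection of $C$ is $I=[0,Y]$ if $\iota=1$, with the bottom of $R$ at $y=0$, and $I=[-Y,Y]$ if $\iota=2$. We may assume $w=1$ above $I$. If $\iota=2$, extend $z$ to $I$ as an even function when $C$ is crossing and as an odd function otherwise. In these two cases $w=-1$ and $w=1$ below $I$, respectively. Let
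\[
\chi=\tfrac23z'\ \text{ on }I,\qquad \chi=1-\big(\sqrt{1-m}-(y-Y)/\kappa\big)_+^2\ \text{ for }y>Y,
\]
and, if $\iota=2$, continue $\chi$ below $I$ with the parity it has on $I$.

Each of the $\iota$ parts of $R$ outside the strip over $I$ contributes at most $T\omega\kappa(1-m)^{3/2}$ to the last term of \eqref{split}. On that strip the divergence theorem gives
\[
\frac34\int w\chi=\frac12\int wz'=\int_Cz\nu_y+\iota\omega z(Y).
\]
Together with \eqref{ell}, this yields
\begin{multline*}
\frac{\sigma|C|-M_a(w)}T\ge\int_C\Big(\sqrt{B^2\nu_x^2+z_0^2\nu_y^2}+z\nu_y\Big)\\
+\iota\omega\Big[z(Y)-\kappa(1-m)^{3/2}-\int_0^Y\Big(\frac32+\frac{\kappa^2}6(z'')^2\Big)\Big].
\end{multline*}
By the Cauchy--Schwarz inequality the integrand on $C$ is at least $B\sqrt{1-z^2/z_0^2}\,|\nu_x|$. Since $C$ projects onto $I$ and $\omega\le1$, its integral is at least $\iota\omega\int_0^YB\sqrt{1-z^2/z_0^2}$.
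\end{proof}

To verify \eqref{ell} we use the inequality
\begin{equation}\label{osc}
(\sigma'-t)^2\ge(\sigma'-c)(\sigma'-t^2/c),\qquad t=b^3\sqrt{\nu_x^2+\nu_y^2/\theta},
\end{equation}
with suitable $c>0$ and $t\le\sigma'\le\sigma$. Its two sides differ by $\sigma'(t-c)^2/c$.

We begin with crossing curves of moderate height. For $a\in\{a_1,a_2,a_3\}$ and $0\le\eta\le1$ set
\begin{gather*}
\mu=\frac{2a^3-1}{2\sigma-1}\ge1,\quad W=\frac1a\Big(\sigma+\frac1{2\mu}\Big),\quad
U=\frac{3\eta^2}{2(1+\eta)},\quad Q=1+\eta-\frac7{12}\mu\eta^2,\\
\Phi_a(\eta)=\frac\pi{\sqrt{12}}\sqrt{WQ}-1-\frac\eta{3(1+\eta)} .
\end{gather*}

\begin{lemma}\label{parab}
If $C$ is crossing, $0<\eta=Y/a\le1$ and $\mu U\le\frac54$, then $S_a(C)\ge(2a^3-1)\,U\,\Phi_a(\eta)$.
\end{lemma}

\begin{proof}
Take $b^2=1/(2a)$ and $\theta=1/(2a^3)$, so that $\kappa=a$ and $2aT=2a^3-1$. By \eqref{osc} with $\sigma'=\sigma$ and $c=\frac12$, condition \eqref{ell} holds with
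\[
Tz_0=\sigma-\tfrac12,\qquad T^2B^2=\big(\sigma-\tfrac12\big)\big(\sigma-\tfrac1{4a^3}\big).
\]
Thus $z_0=a/\mu$, $B^2\mu=W$ and $T(a-z_0)=a^3-\sigma$. Let $\lambda=\mu U$ and $z=z_0\big(1-\lambda(1-y^2/Y^2)\big)$. Then $m=2\eta/(1+\eta)\le1$. With $X=1-t^2$, Lemma \ref{oned} gives
\begin{equation}\label{pp}
\frac{S_a(C)}{2a^3-1}\ge B\eta\int_0^1\!\sqrt{2\lambda X}\sqrt{1-\lambda X/2}\,dt-\Big[\frac32\eta+\frac{3m^2}{8\eta}+(1-m)^{3/2}-1\Big].
\end{equation}

For the probability measure $\frac4\pi\sqrt X\,dt$ on $(0,1)$, the function $X$ has mean $\frac34$ and variance $\frac1{16}$. The map $X\mapsto\sqrt{1-\lambda X/2}$ has Lipschitz constant $\lambda/(4\sqrt{1-\lambda/2})$ on $[0,1]$. Hence the square of its mean is at least
\[
1-\frac38\lambda-\frac{\lambda^2}{256(1-\lambda/2)}\ge1-\frac7{18}\lambda=\frac Q{1+\eta}.
\]
So the first term on the right of \eqref{pp} is at least $\frac\pi{\sqrt{12}}U\sqrt{WQ}$. Next, with $\rho=\sqrt{1-m}$,
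\[
(1-m)^{3/2}-1+\frac32m-\frac38m^2=\frac18(1-\rho)^3(1+3\rho)\le\frac{m^3}{8(2-m)}=\frac{Um}6,
\]
because $(1+3\rho)(1+\rho^2)\le(1+\rho)^3$. Therefore the bracket in \eqref{pp} is at most $U(1+m/6)$.
\end{proof}

\begin{lemma}\label{num}
\begin{itemize}
\item[(i)] For $a=a_1$ and $0\le\eta\le\frac47$ we have $\mu U\le\frac54$ and $\Phi_a>0$.
\item[(ii)] For $a\in\{a_2,a_3\}$ and $0\le\eta\le1$ we have $\mu U\le\frac54$ and $\Phi_a>0$.
\item[(iii)] For $a=a_2$ and $\frac47\le\eta\le1$ we have $(2a^3-1)U\Phi_a>K_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=K_2/(2a_2^3-1)=(9d+7d^2)/(27+108d+72d^2+16d^3)$. We first check that
\begin{gather}
\mu\le\tfrac65+\tfrac95d,\quad W\ge1.25+0.3d\qquad(a=a_1),\label{b1}\\
\mu\le\tfrac{16}{15}+\tfrac35d,\quad W\ge1.42+0.5d\qquad(a=a_2),\label{b2}\\
K\le0.04+0.046d,\qquad K\le0.075.\label{b3}
\end{gather}
After multiplication by $2\sigma-1$, the bounds on $\mu$ read $\frac15(1-d)^3\ge0$ and $\frac1{15}(1-3d+3d^2)+\frac1{135}d^3\ge0$. For $a=a_1$ the bound on $W$ then follows from $(1+d)(2+3d)(5-4d)\le\frac{50}3$. This holds by the arithmetic--geometric mean inequality for $2+2d$, $2+3d$ and $\frac{25}4-5d$. For $a=a_2$ we have $\frac1{2\mu}\ge\frac{15}{32+18d}\ge\frac9{20}-\frac{27}{160}d$, so
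\[
a_2(W-1.42-0.5d)\ge0.03-0.12d+d^2/6>0 .
\]
For \eqref{b3}, clear the denominator and use $d^3\ge d^2-d/4$. It remains to note that $1.08-4.426d+4.8d^2$ and $2.025-1.2d-0.4d^2$ are positive on $[0,1]$.

For fixed $\eta$, \eqref{b1} and \eqref{b2} bound $WQ$ from below by a product of two positive affine functions of $d$. The resulting lower bound for $U\Phi_a$ is concave in $d$. It therefore exceeds an affine function of $d$ if it does so at $d=0$ and $d=1$. The values there, rounded down, are as follows; note that $U(\frac47)=\frac{24}{77}$ and $U(1)=\frac34$.
\[
\begin{array}{cc|cc|cc|c}
&&\multicolumn{2}{c|}{WQ\ge}&\multicolumn{2}{c|}{U\Phi_a\ge}&\text{so }U\Phi_a\\
a&\eta&d=0&d=1&d=0&d=1&\text{exceeds}\\ \hline
a_1&4/7&1.678&1.550&0.016&0.002&0\\
a_2&4/7&1.942&2.407&0.044&0.089&0.04+0.046d\\
a_2&1&1.956&1.973&0.076&0.080&0.075
\end{array}
\]

Since $W\ge\frac54>12/\pi^2$, we have $\Phi_a(0)>0$. Moreover $\Phi_a$ is concave in $\eta$, because
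\[
\Phi_a''\le-\frac{1+\frac73\mu}{4Q^{3/2}}+\frac2{3(1+\eta)^3}<0 .
\]
The function $1/U=\frac23(\eta^{-2}+\eta^{-1})$ is convex. So the table gives $\Phi_{a_1}>0$ on $[0,\frac47]$ and $\Phi_{a_2}-K/U>0$ on $[\frac47,1]$. As $a$ decreases, $\mu$ decreases and $W$ increases, so $\Phi_a(\eta)$ increases. This gives the positivity in (ii). Finally $\mu U\le3\cdot\frac{24}{77}$ in (i), and $\mu U\le\frac53\cdot\frac34$ in (ii).
\end{proof}

Tall curves require other parameters, chosen so that a long vertical piece of $C$ causes no loss.

\begin{lemma}\label{tall}
If $C$ is crossing with $Y\ge a_3$, or is not crossing and $r>\frac45$, then $S_{a_3}(C)>K_3$.
\end{lemma}

\begin{proof}
Let $a=a_3$ and $b=1-\frac27d$. Then
\[
T=\tfrac{11}7d+\tfrac{33}{196}d^2,\qquad
\sigma':=b^3+\tfrac32T=1+\tfrac32d+\tfrac{195}{392}d^2-\tfrac8{343}d^3\le\sigma .
\]
Given $z_0\in(0,\frac32)$, define $\theta$ by $b^3(1/\theta-1)=(\frac32-\frac23z_0^2)T$. By \eqref{osc} with $c=b^3$, condition \eqref{ell} holds with $B=\frac32$, and
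\[
\kappa^2=T+\frac{6b^3}{9-4z_0^2}.
\]
The integrand in $\G$ now vanishes on any interval where $z=0$. We have $i_C=1$, $2(a^3-\sigma)=\frac12d^2+\frac14d^3$ and $T\ge\frac{11}7d$. So by Lemma \ref{oned} it suffices to find $z$ with
\begin{equation}\label{goal}
\iota\,\G>\tfrac7{44}(3-d^2).
\end{equation}
Both choices below have $m=1$.

\smallskip\noindent{\bf Crossing curves.} Take $z_0^2=\frac34a^2$ and $z=\frac3{4a}(y-Y+a)_+^2$. Since $1-\sqrt{1-X}\le\frac12X+\frac29X^2$ on $[0,\frac34]$,
\[
\G\ge\frac34a-\frac2{15}a-\frac{3\kappa^2}{8a}=\frac{29}{120}a-\frac{3b^2}{8a(3-a^2)}\Big(\frac37d+\frac14d^2\Big).
\]
Also $2b^2\le2-\frac78d\le a(3-a^2)$. Hence $2\G\ge\frac{29}{60}-\frac3{32}d^2$, which gives \eqref{goal}.

\smallskip\noindent{\bf Other curves.} Take $z_0=\frac65$, so that $\kappa^2=T+\frac{50}{27}b^3\le\frac{50}{27}+\frac58d^2$. By \eqref{iso}, $Y>\frac45$. Suppose first that $Y=\frac45(1+2\beta)$ with $0\le\beta\le1$, and let
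\[
z=\tfrac65\zeta,\qquad\zeta=(1-\beta)t+\beta t^3,\qquad t=y/Y .
\]
Direct integration gives
\begin{gather*}
\int_0^Y(z'')^2=\frac{135\,\beta^2}{4(1+2\beta)^3}\le\frac54,\\
\frac54\int_0^Y\frac{\zeta^2}2=\frac{45+6(1-\beta)-16(1-\beta)^3}{210}\le\frac{45+\sqrt2}{210}<0.222 .
\end{gather*}
Furthermore
\[
Y\Big(\frac{d\zeta}{dy}-\frac54\zeta\Big)=(1-t)\big[(1-\beta)(1-\beta t)^2+\beta(1+\beta+\beta^2)t^2\big]\ge0 .
\]
Thus $\frac54\,dy\le d\zeta/\zeta$, and
\[
\frac54\int_0^Y\!\Big(1-\sqrt{1-\zeta^2}-\frac{\zeta^2}2\Big)dy\le\int_0^1\!\Big(1-\sqrt{1-\zeta^2}-\frac{\zeta^2}2\Big)\frac{d\zeta}\zeta=\frac34-\log2<0.057 .
\]
Altogether
\[
\G\ge\tfrac65(1-0.279)-\tfrac5{24}\big(\tfrac{50}{27}+\tfrac58d^2\big)>0.479-0.131d^2>\tfrac7{44}(3-d^2).
\]
If $Y>\frac{12}5$, place the profile with $\beta=1$ on $[Y-\frac{12}5,Y]$ and extend it by zero. This does not change $\G$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{key}.}
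Let $C$ be crossing. If $Y=0$, then $S_a(C)\ge0$ for all $a$ by Proposition \ref{M}(iii). Otherwise give $C$ type $1$ if $Y\le\frac47a_1$, type $2$ if $\frac47a_1<Y\le a_3$, and type $3$ if $Y>a_3$. Since $\frac47a_1\le a_3\le a_2\le a_1$, the assertions follow from Lemmas \ref{parab}--\ref{tall}.

Let $C$ be not crossing. If $r>\frac45$, it has type $3$ by Lemma \ref{tall}. If $r\le\frac45$, Proposition \ref{M}(iv) with $b=r$ gives
\[
S_a(C)\ge\frac{|C|}\omega\Big(\sigma-\frac32a^2r+\frac12r^3\Big).
\]
For $r\le\frac12$ this is positive for all $a\le\alpha$, because $\sigma\ge\frac34\alpha^2$. Such a curve has type $1$. For $\frac12<r\le\frac45$ we use \eqref{iso} and $1-\frac32r+\frac12r^3>0$ to get
\[
\frac{S_{a_3}(C)}d>\pi r\Big[\frac32(1-r)+d\Big(\frac12-\frac38r\Big)\Big].
\]
The right side is concave in $r$ and affine in $d$. For $r\in\{\frac12,\frac45\}$ it is at least $0.24\pi>\frac34$ at $d=0$, and at least $0.4\pi>\frac54$ at $d=1$. Hence it exceeds $K_3/d$, and $C$ has type $3$.\qed

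\section{Two-dimensional minimality up to the critical width}

We can now state the main result. Let $u^\perp:=\sgn(\e/2-x)$ be the pattern in $\Omega_\e=(0,\e)\times(0,1)$ with one vertical interface.

\begin{thm}\label{main}
Let $\gamma>0$ and $0<\e\le(6/\gamma)^{1/3}$. Then
\[
\min E^\gamma_{\Omega_\e}=\min\Big\{\e\min_{k\ge1}\Big(k+\frac\gamma{12k^2}\Big),\ 1+\frac{\gamma\e^3}{12}\Big\}.
\]
The minimizers are exactly those of the functions $\pm u_1,\pm u_2,\dots$ and $\pm u^\perp$ which attain this value.
\end{thm}

By the comparison at the beginning of Section 3, this gives the sharp form of the theorem of \cite{MS}.

\begin{cor}\label{sharp}
Let $\gamma$ satisfy \eqref{kwins} and let $\e_c$ be given by \eqref{ec}. The set of minimizers of $E^\gamma_{\Omega_\e}$ is
\[
\{\pm u_k\}\ \text{ if }\e<\e_c,\qquad\{\pm u_k,\pm u^\perp\}\ \text{ if }\e=\e_c,\qquad\{\pm u^\perp\}\ \text{ if }\e_c<\e\le h .
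\]
\end{cor}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $u$ be a minimizer; one exists by the direct method. It suffices to show that $u$ is lamellar. Indeed $1/\e\ge1/h$, so $\pm u^\perp$ have less energy than all other vertical patterns.

\smallskip\noindent{\bf Step 1.} The set $\{u=1\}$ is a quasiminimizer of the perimeter, and so is its extension by even reflections, see \cite[Section 5]{MS} and \cite{AFM}. That is, a modification in a small ball lowers the perimeter by at most a constant times the modified volume. In the plane such sets have $C^1$ boundary \cite[Part III]{Ma}. By symmetry, the normal at a boundary point on a line of reflection is parallel to that line. So the interface of $u$ avoids the corners and meets the sides orthogonally. It consists of finitely many disjoint simple $C^1$ curves, closed or ending on the sides.

\smallskip\noindent{\bf Step 2.} Suppose $\gamma<6$, so that $h>1$. We claim that $P(u)\ge\min\{\e,1\}$. This is clear if some component joins opposite sides. Otherwise $u$ is constant outside the regions $H$ bounded by the components, and \eqref{iso} gives $\e/2\le\sum|H|\le P(u)^2/\pi$. This proves the claim.

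Thus $s(u)\ge s_0:=\min\{1,1/\e\}\ge1/h$, and $e_\gamma(s(u))\ge e_\gamma(s_0)$. The energy $\e\,e_\gamma(s_0)$ is attained by $u_1$ or by $u^\perp$. So equality holds in \eqref{low}, and $u$ is lamellar.

\smallskip\noindent{\bf Step 3.} Suppose $\gamma\ge6$, and let $n=\lfloor1/h\rfloor$ and $q=\min\{n+1,1/\e\}$. Then $n\le1/h\le q$, and both $\e\,e_\gamma(n)$ and $\e\,e_\gamma(q)$ are energies of lamellar patterns. If $s(u)\notin(n,q)$, then $e_\gamma(s(u))\ge\min\{e_\gamma(n),e_\gamma(q)\}$. Again equality holds in \eqref{low}, and $u$ is lamellar.

Assume now that $n<s(u)<q$, and rescale as in Section 3. Lemma \ref{chord} gives $F(u)\le F(u_n)$. We have $\omega=q\e\le1$, and the interface has total length $2\omega s(u)<2q$. So no component joins the top of $R$ to the bottom, and Proposition \ref{key} applies to every component. Let $j$ be the largest type that occurs. The components are not all horizontal segments, because $s(u)$ is not an integer. Hence one of them has $S_{a_j}>K_j$, and all the others have $S_{a_j}\ge0$. By \eqref{sum} and \eqref{scales}, $F(u)>F(u_n)$. This is a contradiction.\qed

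\begin{rmrk}
As $\gamma\to\infty$ we have $\e_c\sim h$, while the sufficient condition for stability in \cite{MS} is $\e<\pi\sqrt{k/(2\gamma)}\sim\pi h/\sqrt{12}$. So $u_k$ is a global minimizer even at widths not covered by that condition.
\end{rmrk}

\section{Higher dimensions and wider boxes}

For large $\gamma$ the gap between \eqref{low} and the best horizontal pattern is small. Compactness can then take the place of Section 4.

\begin{thm}\label{main2}
For every integer $\ell\ge1$ and every $L\ge1$ there is $\gamma_0$ with the following property. If $\gamma\ge\gamma_0$ and $0<\e\le Lh$, then every minimizer of $E^\gamma_\Omega$ in $\Omega=(0,\e)^\ell\times(0,1)$ is lamellar. In particular, if \eqref{kwins} holds, then $\e_c$ is again the smallest width at which $\pm u_k$ fail to be the only minimizers.
\end{thm}

\begin{proof}
We may assume $h<1$, and it is enough to treat $\e\ge h/4$. Indeed, a minimizer in a thinner box extends by even reflections, as in \cite{MS}, to a box of width in $[h/4,h/2]$. The best lamellar patterns in that box are horizontal. So, once the theorem is known there, the extension is a minimizer and is a horizontal pattern.

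Suppose there are non-lamellar minimizers $u$ along a sequence $\gamma\to\infty$. We pass to subsequences without comment. Let $n=\lfloor1/h\rfloor$ and $q=n+1$, and rescale as in Section 3, so that $\frac14\le\omega\le2L$. As before, $n<s(u)<q$ and $F(u)\le F(u_n)$. Since $P(u)\ge\Sigma n$,
\begin{equation}\label{def}
P(u)+\tfrac34\N(u)-\tfrac34|R|\le\Sigma n\big(1+\tfrac12\alpha^3-\tfrac32\alpha\big)\le2\Sigma/n .
\end{equation}

\smallskip\noindent{\bf Step 1.} We show that $u$ is locally close to a lamellar pattern. By \eqref{def} and Proposition \ref{M}(i),(iii), there is $\psi$ with $|\psi|\le\frac12$ and $\int_R|\nabla(v-\psi)|^2=O(1/n)$. As $R$ has height $O(n)$, the horizontal averages of $v-\psi$ have oscillation $O(1)$. Since $\int v=0$, the Poincar\'e inequality bounds $v$ in $L^2$ on every slab of unit height. By reflection and interior estimates, $v$ is uniformly bounded in $W^{2,t}$ on unit balls for every $t<\infty$, and hence in $C^1$.

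By \eqref{def}, the right side of \eqref{cal} with $p=-\nabla v$ tends to zero. Its first term and the divergence theorem give a uniform local bound for the perimeter. So any sequence of vertical translates of the reflected pairs $(u,p)$ has a subsequence along which $u$ converges in $L^1_{loc}$, and $p$ converges locally uniformly and weakly in $H^1_{loc}$. By lower semicontinuity, Lemma \ref{rigid} applies to the limit. The limit field is tangent to the lateral faces, so $e$ is a coordinate direction.

\smallskip\noindent{\bf Step 2.} We improve this to closeness in $C^1$ by means of quasiminimality, as in \cite{AFM}. Modify $u$ on a set of volume $\delta$ inside a ball of small fixed radius. By Step 1 there is a vector field $X$, uniformly bounded in $C^2$, with $\int u\dv X\ge c>0$, supported in $R$, outside the ball and within bounded distance of it. Its flow restores the volume constraint at a cost $O(\delta)$ in perimeter. For the resulting competitor $u'$, the function $u'-u$ has zero mean, has $L^1$ norm $O(\delta)$, and is supported in a slab of bounded height. By the bound on $v$ and the Poincar\'e inequality in that slab,
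\[
\N(u')-\N(u)=2\int v(u'-u)+\|u'-u\|_{H^{-1}}^2=O(\delta).
\]
So the sets $\{u=1\}$ and their reflections are quasiminimizers with uniform constants. For such sets, $L^1_{loc}$ convergence to a smooth set implies local $C^1$ convergence of the boundaries \cite[Part III]{Ma}. Thus, in every slab of fixed height, the interface is uniformly $C^1$-close to a family of planes at distance $2$ from each other and normal to a coordinate direction. Overlapping slabs show that this direction is the same throughout $R$.

\smallskip\noindent{\bf Step 3.} Suppose that the planes are horizontal. Each component $C$ is then a graph $y=y_C+\zeta(x)$ with $\int\zeta=0$ and $\|\nabla\zeta\|_\infty=o(1)$. Let $\Psi$ be the odd function with $\Psi'(y)=(\alpha-|y|)_+$. Testing with $\Psi(y-y_C-t\zeta(x))$ gives
\[
M_\alpha(w_C)\le\alpha^3\Sigma+\frac{\alpha^3t^2}2\int|\nabla\zeta|^2+\frac{3\alpha(1-t)^2}2\int\zeta^2 .
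\]
On the other hand $\sigma|C|\ge\sigma\Sigma+(\frac12-o(1))\int|\nabla\zeta|^2$. We have $\int\zeta^2\le c_L\int|\nabla\zeta|^2$, and we fix $t<1$ with $t^2+3c_L(1-t)^2<1$. Take $i_C=1$. Since $\alpha\to1$, we get $S_\alpha(C)\ge0$, with strict inequality unless $C$ is flat. Some component is not flat, because $s(u)$ is not an integer. So \eqref{sum} gives $F(u)>F(u_n)$, a contradiction.

\smallskip\noindent{\bf Step 4.} Suppose that the planes are normal to the $x_1$-axis. Then $\omega$ tends to an integer $j$. After a dilation by a factor tending to one, the box is $(0,2j)\times R'$ and $u$ minimizes $(1+o(1))P+\frac34\N$. Its interface consists of graphs $x_1=2i-1+\zeta_i(x')$, $1\le i\le j$, with $\|\zeta_i\|_{C^1}=o(1)$. Let $u_0$ be the lamellar pattern with $\zeta=0$, and let $v_0$ be its potential, normalized to vanish on the interfaces. For every $\phi\in H^1$,
\[
\N(u)-\N(u_0)\ge2\int(v_0+\phi)(u-u_0)-\int|\nabla\phi|^2 .
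\]
Since $|\nabla v_0|\le1$, we have $\int v_0(u-u_0)\ge-\|\zeta\|_2^2$. With $\xi_i=\pm\zeta_i$ for the appropriate signs,
\[
\int\phi\,(u-u_0)=2\sum_i\int_{R'}\xi_i\,\phi(2i-1,\cdot)+O\big(\|\zeta\|_\infty^{1/2}\|\zeta\|_2\|\nabla\phi\|_2\big).
\]
Expand $\xi$ and $\phi$ in Neumann eigenfunctions of $R'$. Our choice of $\phi$ will satisfy $\|\nabla\phi\|_2=O(\|\zeta\|_2)$. Up to an error $o(\|\zeta\|_{H^1}^2)$, the energy of $u$ then exceeds that of $u_0$ by at least the sum over all modes of
\[
\frac{\lambda-3}2|c|^2+3\sum_ic_i\,\phi(2i-1)-\frac34\int_0^{2j}\big((\phi')^2+\lambda\phi^2\big)\,dx_1 .
\]
Here $\lambda$ is the eigenvalue, and $c\in\R^j$ and $\phi(x_1)$ are the coefficients of the mode.

For $\lambda\ge1$ take $\phi=\frac3{3+\lambda}\sum_ic_i(1-|x_1-2i+1|)_+$. For $\lambda<1$ let $\phi$ interpolate the values $\phi(2i-1)=c_i$ linearly, and be constant on the two end intervals. The expression above equals, respectively,
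\[
\frac{\lambda^2}{2(3+\lambda)}|c|^2\qquad\text{and}\qquad\Big(\frac34-\frac\lambda2\Big)\Big(c_1^2+c_j^2+\frac12\sum_{i<j}(c_i+c_{i+1})^2\Big).
\]
Both are at least a positive constant, depending only on $j$, times $(1+\lambda)|c|^2$. This absorbs the error. Minimality forces $\zeta=0$, so $u$ is lamellar, a contradiction.
\end{proof}

\begin{rmrk}
The constant $\gamma_0$ is not explicit. We do not know whether Theorem \ref{main} holds for all $\gamma$ when $\ell\ge2$: Section 4 uses that a nontrivial subset of an interval has at least one boundary point, however small its measure. As in the main theorem of \cite{MS}, we have treated only equal volume fractions.
\end{rmrk}

\end{document}
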